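\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\DeclareMathOperator{\Res}{Res}
\newcommand{\fp}{\mathrm{f.p.}\!}

\begin{document}

\title{On single-valued integrals of maximally superintegrable St\"ackel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Addition theorems are a sufficient condition for turning the multi-valued angle variables of a St\"ackel system into single-valued integrals of motion. We give a necessary and sufficient condition for the existence of $2n-1$ single-valued integrals near a Liouville torus. It holds in every dimension and for arbitrary smooth St\"ackel matrices and potentials. The St\"ackel data must lie on a projective algebraic curve of degree at most $2n$, and the action differentials must be the jump of one differential on this curve. For analytic systems of libration type we show that the integrals cannot all be algebraic if the curve has a component of positive genus. This happens for explicit potentials in $\mathbb R^n$ for every $n\ge2$.
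\end{abstract}

\section{Introduction}

Let a Hamiltonian system with $n$ degrees of freedom have independent commuting integrals $H=H_1,\dots,H_n$. Near a regular point the angle variables supply $n-1$ further integrals. On a compact Liouville torus these are multi-valued, and the system is maximally superintegrable only if they can be combined into single-valued functions.

Tsiganov \cite{ts07} singled this out as the main problem. For St\"ackel systems he solved it when the angle variables obey the addition theorem for logarithms. The method was later extended to the addition theorems of Euler, Richelot and Abel, and to divisors with multiple points \cite{ts08,ts18,ts19}. All these results are sufficient conditions, and they start from algebraic separated relations.

Necessary conditions for closed trajectories are known for special St\"ackel matrices. They include Bertrand's theorem \cite{ber}, its versions on surfaces of revolution \cite{besse,zkf}, the work of Onofri and Pauri on polar coordinates \cite{op}, and Kiyohara's work on geodesics of Liouville surfaces \cite{kiy}. Some of the resulting systems, such as Zoll surfaces, depend on arbitrary functions. So algebraic addition theorems cannot be the whole answer.

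In this paper we treat all St\"ackel systems with nondegenerate kinetic energy. We assume no symmetry, no analyticity, and nothing about the form of the additional integrals. The results are as follows.
\begin{enumerate}
\item Maximal superintegrability near one torus forces the St\"ackel matrix and the potentials to lie on an algebraic curve $\Gamma\subset\mathbb{CP}^n$ of degree at most $2n$ (Theorem~\ref{t1}).
\item It is equivalent to this property together with the existence of a certain differential on $\Gamma$ (Theorem~\ref{t2}). The residue theorem for this differential takes the place of the addition theorem.
\item Analytic systems of libration type come from $n+1$ meromorphic quadratic differentials on a compact Riemann surface. Their integrals can all be algebraic only if each component of the surface is rational (Theorem~\ref{t3}).
\end{enumerate}

Three older ideas are used. For a central force, $\Gamma$ is the curve $(r^2,r^2V)$ that H\'enon introduced for isochrone potentials \cite{hen,spd}. Computing actions by residues goes back to Sommerfeld. The principle that vanishing moments produce a complex curve is due to Wermer \cite{wer}. Our arcs are real, not closed and only smooth, so we give a direct argument in place of his theorem.

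\section{The St\"ackel systems}

Let $n\geq2$. Each coordinate $q_j$ runs over an interval or a circle, and $S_{kj}(q_j)$, $U_j(q_j)$ are real $C^\infty$ functions. The integrals and the separated relations are
\begin{equation}\label{st}
H_k=\sum_{j=1}^n(S^{-1})_{jk}\,(p_j^2+U_j),\qquad
p_j^2=P_j(q_j;h)=\sum_{k=1}^n h_kS_{kj}-U_j,
\end{equation}
where $h_k$ is the value of $H_k$. We assume that everywhere
\begin{equation}\label{nd}
\det S\neq0,\qquad (S^{-1})_{j1}\ne0,\quad j=1,\dots,n .
\end{equation}
The second condition says that the kinetic energy of $H=H_1$ is nondegenerate. Its signature is arbitrary.

Fix a regular Liouville torus $T$ with $h=h^0$. It is a product of $n$ closed curves $p_j^2=P_j$. The projection $J_j$ of the $j$-th curve is of one of two types:
\begin{itemize}
\item a segment between two simple zeros of $P_j$, called \emph{turning points} (libration, $\epsilon_j=2$);
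\item a whole circle on which $P_j>0$ (rotation, $\epsilon_j=1$).
\end{itemize}
The nearby tori have projections $J_j(h)$ of the same types, and action variables
\[
I_j(h)=\frac{\epsilon_j}{2\pi}\int_{J_j(h)}\sqrt{P_j}\,dq_j .
\]
By multilinearity, each minor of $(\partial I_j/\partial h_k)$ is an integral of the corresponding minor of $S$ with a positive weight. So by (\ref{nd}) the $I_j$ are independent, and no frequency $\partial H/\partial I_j$ vanishes.

We call the system \emph{maximally superintegrable near $T$} if, in an invariant neighbourhood of $T$, it has $2n-1$ smooth single-valued integrals that are independent at some point of $T$.

\begin{lemma}\label{l1}
The following are equivalent:
(a) the system is maximally superintegrable near $T$;
(b) all trajectories near $T$ are closed;
(c) there are nonzero integers $m_j$ such that, for all $h$ near $h^0$,
\begin{equation}\label{res}
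\frac{\partial}{\partial h_k}\sum_{j=1}^n m_jI_j=0,\qquad k=2,\dots,n .
\end{equation}
\end{lemma}

\begin{proof}
Near a point where the integrals are independent, their common levels are arcs of trajectories. A quasi-periodic trajectory returns arbitrarily close to its starting point, hence to the same arc. So (a) implies (b).

Under (b) the direction of the frequency vector is rational and continuous, hence constant. Thus $dH$ is proportional to $\sum m_j\,dI_j$, which is (c).

Under (c), let $\theta_j$ be the angles conjugate to $I_j$. Then the $H_k$ and the functions $\sin(m_1\theta_j-m_j\theta_1+\mathrm{const})$, $j\ge2$, are the required integrals.
\end{proof}

Let $X_1,\dots,X_n,X_0$ be homogeneous coordinates in $\mathbb{CP}^n$. Define
\begin{gather*}
\Gamma_j(q_j)=(S_{1j}:\dots:S_{nj}:U_j),\qquad K_h=\bigcup_j\Gamma_j(J_j(h)),\\
\ell_h=\sum_{k=1}^nh_kX_k-X_0,\qquad \Lambda=\{X_2=\dots=X_n=0\}.
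\end{gather*}
The value of $\ell_h$ on the vector $(S_{1j},\dots,S_{nj},U_j)$ is $P_j$. Hence $K_h$ meets the hyperplane $\ell_h=0$ exactly at the turning points. Conditions (\ref{nd}) have two consequences.

\smallskip
(i) \emph{The images of different $\Gamma_j$ are disjoint, and none of them meets the line $\Lambda$.} Indeed, two columns of $S$ are never proportional, and after the first row is deleted any $n-1$ columns are independent.

(ii) \emph{Some linear form $X_c=\sum_{k\ge1}c_kX_k$ is positive on the $j$-th column over $J_j$, for every $j$.} Otherwise $0$ would be a convex combination of these columns. Grouping the terms by $j$ gives linearly dependent vectors $v_1,\dots,v_n$, where $v_j$ is a positive combination of values of the $j$-th column. This is impossible, since $\det S$ has constant sign.

\smallskip
By (ii), replacing $h$ by $h+\varepsilon c$ enlarges all the segments $J_j$ at both ends, and replacing it by $h-\varepsilon c$ shrinks them. Also, $t=\ell_h/X_c$ is a regular parameter on $\Gamma_j$ near each turning point, with $t\geq0$ on $J_j(h)$.

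Given integers $m_j$, put $w_j=\epsilon_jm_j$. The \emph{action measure} $\mu_h$ is the signed measure on $K_h$ defined by
\[
\int f\,d\mu_h=\sum_{j=1}^nw_j\int_{J_j(h)}f(\Gamma_j(q_j))\sqrt{P_j}\,dq_j .
\]
In the affine coordinates $x_k=X_k/\ell_h$, relation (\ref{res}) reads
\begin{equation}\label{mom}
\int x_k\,d\mu_h=0,\qquad k=2,\dots,n .
\end{equation}
We omit the index $h$ when $h=h^0$.

\section{The algebraic curve}

Let $\Gamma$ be the Zariski closure of $K$ in $\mathbb{CP}^n$. When it is a curve, we denote its normalization by $N:C\to\Gamma$. Thus $C$ is a compact Riemann surface, possibly disconnected.

\begin{lemma}\label{l2}
Suppose that a $C^\infty$ immersed real arc, possibly with end points, lies on an algebraic curve. Then it lifts to a smooth arc in the normalization. Any affine coordinate that is a regular parameter on the arc is a local coordinate there.
\end{lemma}

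\begin{proof}
Let $t$ be such a coordinate, equal to $0$ at a given point. For small $t>0$ the arc stays in one branch, so the other coordinates are convergent Puiseux series in $t$. They are $C^\infty$ at $t=0$, so these series have integer exponents and equal the Taylor series. The same applies for $t<0$. Hence the arc lies locally in one branch, which is a holomorphic graph over the $t$-axis.
\end{proof}

In particular, if $\Gamma$ is a curve, each turning point defines a point of $C$ at which $\ell$ has a simple zero. We call it a turning point too.

\begin{theorem}\label{t1}
Suppose that, for some nonzero integers $m_j$, the left-hand sides of (\ref{res}) vanish at $h^0$ together with all their derivatives. Then
\begin{itemize}
\item[\rm(A)] $\Gamma$ is an algebraic curve, and all zeros of $\ell$ on $C$ are turning points.
\end{itemize}
In particular, $\deg\Gamma\le2n$.
\end{theorem}

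\begin{proof}
For a polynomial $f(x_1,\dots,x_n)$ put $f_j=f\circ\Gamma_j$. If $\deg f\le r$, then $f_j$ is a smooth function divided by $P_j^r$. Define
\begin{equation}\label{M}
M(f)=\sum_jw_j\,\fp\int_{J_j}f_j\sqrt{P_j}\,dq_j .
\end{equation}
Here the finite part of $\int\psi P_j^s\,dq_j$, for smooth $\psi$ and half-integer $s$, is its analytic continuation in $s$. It is a distribution in $\psi$, it is the ordinary integral away from the turning points, and it may be differentiated in $h$ under the integral sign.

Therefore $\partial_h^\alpha\sum m_jI_j$ is a nonzero multiple of $M(x^\alpha)$. The hypothesis becomes
\begin{equation}\label{ideal}
M=0\quad\text{on the ideal}\quad\mathfrak a=(x_2,\dots,x_n).
\end{equation}

\emph{Step 1. If all the $f_j$ are bounded, then each of them is constant.}
Taking real and imaginary parts, we may assume that $f$ has real coefficients. The zeros of $P_j$ are simple, so a bounded $f_j$ is smooth on $J_j$. For $g\in\mathfrak a$ consider the distribution on $\mathbb R$
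\[
\psi\ \longmapsto\ \sum_iw_i\,\fp\int_{J_i}\psi(f_i)\,g_i\sqrt{P_i}\,dq_i .
\]
It has compact support, and by (\ref{ideal}) it vanishes on polynomials. So it is zero.

Suppose that some $f_j$ is not constant. By Sard's theorem it takes a value $b$ that is regular for all the $f_i$ and is not taken at any turning point. Near $b$ our distribution has a continuous density. Evaluating it at $b$ gives the finite sum
\[
\sum_i\ \sum_{f_i(q)=b}\frac{w_i\,g_i(q)\sqrt{P_i(q)}}{|f_i'(q)|}=0 .
\]
Let $\xi=\Gamma_j(q)$ be one of the points occurring here. Since $\xi\notin\Lambda$, we can choose $g\in\mathfrak a$ equal to $1$ at $\xi$ and to $0$ at the other points that occur. By (i), all remaining terms have $i=j$. They all have the sign of $w_j$, which is a contradiction.

\emph{Step 2. $\Gamma$ is a curve.}
For $\deg f\le r$, boundedness imposes at most $r$ linear conditions at each of the at most $2n$ turning points. By Step 1, the restrictions to $K$ of polynomials of degree at most $r$ span a space of dimension at most $2nr+n$. So the Hilbert function of $\Gamma$ grows at most linearly, and $\dim\Gamma\le1$.

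Suppose that $\xi$ is an isolated point of $\Gamma$. By connectedness, one $\Gamma_j$ is identically equal to $\xi$ on $J_j$. Take $g\in\mathfrak a$ equal to $1$ at $\xi$ and to $0$ on the rest of $\Gamma$. Then $M(g)\ne0$, contrary to (\ref{ideal}). So $\Gamma$ has pure dimension one, and each component contains infinitely many points of $K$.

\emph{Step 3. There are no other zeros of $\ell$.}
Let $z\in C$ be a zero of $\ell$ that is not a turning point. By the Riemann--Roch theorem there is a meromorphic function on $C$ with a pole at $z$ and no other poles, which vanishes to high order over the singular points of $\Gamma\setminus\{\ell=0\}$. It is the restriction of a polynomial $f$, and all the $f_j$ are bounded.

By Step 1, $f$ takes finitely many values on $K$. But it is nonconstant on a component that contains infinitely many points of $K$. This contradiction proves (A). The degree of $\Gamma$ is the number of zeros of $\ell$ on $C$, so it is at most $2n$.
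\end{proof}

\begin{rem}
A smooth function is flat at every density point of its zero set, and there are only countably many vectors $m$. So (A) holds for almost every torus in the set of tori with closed trajectories. If no $K_h$ lies on an algebraic curve, the closed trajectories on regular tori have measure zero.
\end{rem}

\section{The residue theorem}

Assume (A), and put $\widetilde K=N^{-1}(K)$. We lift $\mu$ to $\widetilde K$ and keep the same letter. An atom at a singular point of $\Gamma$ may be placed on any branch.

We say that a meromorphic differential $\varphi$ on $C\setminus\widetilde K$ has \emph{residue measure} $\mu$ if two conditions hold. First, near each $z\in C$, in a local coordinate $t$,
\begin{equation}\label{loc}
\varphi=dt\int\frac{d\mu(s)}{t-s}+\rho_z ,
\end{equation}
where the integral is over a small neighbourhood of $z$ and $\rho_z$ is meromorphic at $z$. Second,
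\begin{equation}\label{ros}
\sum_{N(z)=\xi}\Res_z(f\rho_z)=0
\end{equation}
for each $\xi\in\Gamma$ and each holomorphic germ $f$ at $\xi$ in the ideal generated by $X_2,\dots,X_n$.

At a nonsingular point outside $\Lambda$, condition (\ref{ros}) just says that $\rho_z$ is holomorphic. In general it is Rosenlicht's regularity condition \cite[Ch.~IV]{serre} for $X_2\varphi,\dots,X_n\varphi$. So $\varphi$ jumps by $-2\pi i\,\mu$ across the arcs, and can have poles only over $\Lambda$ and over the singular points.

By Stokes' formula, any differential with the local form (\ref{loc}), for any finite measure $\mu$, satisfies
\begin{equation}\label{rt}
\int d\mu+\sum_z\Res_z\rho_z=0 .
\end{equation}

\begin{theorem}\label{t2}
The St\"ackel system is maximally superintegrable near $T$ if and only if there are nonzero integers $m_j$ such that every nearby torus satisfies {\rm(A)} and the following condition:
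\begin{itemize}
\item[\rm(B)] there is a differential $\varphi$ with residue measure $\mu$ which near each turning point has the form $\varphi=\sqrt{-t}\;u(t)\,dt$, where $t=\ell/X_c$ and $u$ is holomorphic.
\end{itemize}
Moreover, if {\rm(A)} and {\rm(B)} hold for $T$ alone, then (\ref{res}) holds for all nearby $h$ with $J_j(h)\subset J_j$, $j=1,\dots,n$. These $h$ include an open set accumulating at $h^0$. If $S$ and $U_j$ are analytic, (\ref{res}) holds for all nearby $h$.
\end{theorem}

\begin{proof}[Proof of sufficiency]
It is enough to prove the last three sentences, since they can be applied to each nearby torus in turn.

Take small discs around the turning points of $C$. In each disc $\widetilde K$ is the segment $t\ge0$. Let $h$ be close to $h^0$, with $J_j(h)\subset J_j$ for all $j$. Outside the discs $\ell_h/\ell$ is close to $1$, and we put
\[
\varphi_h=\sqrt{\ell_h/\ell}\ \varphi .
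\]
The measure $\mu_h$ equals $\sqrt{\ell_h/\ell}\,\mu$ where $\ell_h/\ell>0$, and vanishes elsewhere. So outside the discs $\varphi_h$ satisfies (\ref{loc}) and (\ref{ros}) with the measure $\mu_h$.

Inside a disc, $\ell_h/X_c=(t-t_h)\,e(t)$, where $t_h\ge0$ and $e$ is close to $1$. By (B), $\varphi_h$ continues into the disc as
\[
\sqrt{t_h-t}\,\sqrt{e(t)}\;u(t)\,dt .
\]
This form is holomorphic off the cut $t\geq t_h$, and its jump is $-2\pi i\,\mu_h$.

Now let $k\ge2$. The differential $(X_k/\ell_h)\varphi_h$ has the local form (\ref{loc}) for the measure $(X_k/\ell_h)\mu_h$. At $t_h$ it is $O(|t-t_h|^{-1/2})$, so it has no residue there. Its other residues cancel by (\ref{ros}). Thus (\ref{rt}) gives (\ref{mom}).

The admissible $h$ include $h^0-\varepsilon c'$ for all $c'$ near $c$ and small $\varepsilon>0$. In the analytic case the $I_j$ are analytic, so (\ref{res}) extends to a full neighbourhood of $h^0$.
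\end{proof}

\begin{proof}[Proof of necessity]
By Lemma~\ref{l1} and Theorem~\ref{t1}, condition (A) holds for all $h$ near $h^0$. Fix $h^1=h^0+\varepsilon c$ with small $\varepsilon>0$. Let $h$ range over a ball around $h^0$ so small that each segment $J_j(h)$ lies inside the interior of $J_j(h^1)$.

\emph{Step 1. The curve does not depend on $h$.}
Each component of the curve of $h^1$ contains a turning point of $h^1$. By Lemma~\ref{l2} it contains the adjacent immersed arc of $\Gamma_j$, and hence an arc of $K_h$. So the curves of $h$ and $h^1$ coincide.

Let $Z\subset C$ be the finite set lying over $\Lambda$ and over the singular points of $\Gamma$. Choose an effective divisor $D$ supported on $Z$ with the following property. For each $\xi\in\Gamma$, any collection of germs over $\xi$ that vanishes on $D$ comes from a germ at $\xi$ in the ideal $(X_2,\dots,X_n)$. This is possible because the conductor and this ideal have finite codimension.

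Let $E_h$ be the divisor of $\ell_h$, and let $D_h$ be the part of $D$ outside $E_h$. Let $\mathcal O_h$ be the ring of meromorphic functions on $C$ with poles only in $E_h$. Then
\begin{equation}\label{cond}
\text{a function in $\mathcal O_h$ that vanishes on $D_h$ is the restriction of an element of $\mathfrak a$.}
\end{equation}

\emph{Step 2. Construction of $\varphi_h$.}
The finite part of $\int F\,d\mu_h$ extends the functional (\ref{M}) to smooth sections $F$ of $\mathcal O(rE_h)$, for every $r$. Denote it by $M_h(F)$.

By (\ref{ideal}) and (\ref{cond}), on $\mathcal O_h$ this functional depends only on the jets of $F$ along $D_h$. So there are principal parts $\rho_z$, with poles bounded by $D_h$, such that
\begin{equation}\label{T}
M_h(F)+\sum_z\Res_z(F\rho_z)=0,\qquad F\in\mathcal O_h .
\end{equation}
They satisfy (\ref{ros}). To see this, choose $F\in\mathcal O_h$ with the jets of the given germ $f$ over $\xi$ and with zero jets on the rest of $D_h$. This $F$ lies locally, hence globally, in $\mathfrak a$, so $M_h(F)=0$.

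The left side of (\ref{T}) defines a distribution on smooth sections of $\mathcal O(rE_h)$, and it annihilates the holomorphic sections. By Serre duality \cite{dual}, such a distribution is $\bar\partial$ of a $(1,0)$-current with values in the dual bundle $\mathcal O(-rE_h)$. We normalize this current $\varphi_h$ so that locally it is the Cauchy integral of the distribution plus a holomorphic form.

For large $r$ the current is unique, since $C$ has no nonzero holomorphic differential vanishing on $rE_h$. A solution for $r+1$ is also a solution for $r$, so $\varphi_h$ does not depend on $r$.

Away from $E_h$ we obtain (\ref{loc}) directly. At a turning point, up to a holomorphic form,
\[
\varphi_h=dt\ \fp\int\frac{t^r}{s^r}\,\frac{d\mu_h(s)}{t-s}.
\]
The kernel here differs from $1/(t-s)$ by a polynomial in $t$. So (\ref{loc}) holds there too, with $\rho_z$ holomorphic. The density of $\mu_h$ there is $\sqrt s$ times a smooth function, so $\varphi_h$ is bounded near the turning points.

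\emph{Step 3. The ratio $\varphi_h^2/\ell_h$ does not depend on $h$.}
Fix $z_0\in C$ outside $Z$ and $N^{-1}(K_{h^1})$. For large $r$ there is a meromorphic section $g$ of $N^*\mathcal O(r)$ that vanishes on $D$ and whose only pole is a simple pole at $z_0$. Near $K_{h^1}$ it descends to $\Gamma$. So its values $g_j$ on the vectors $(S_{1j},\dots,S_{nj},U_j)$ are smooth functions of $q_j$. Put
\[
G(h)=M_h(g/\ell_h^r)=\sum_jw_j\,\fp\int_{J_j(h)}g_j\,P_j^{1/2-r}dq_j .
\]
Stokes' formula gives $M_h(F)=-\Res_{z_0}(F\varphi_h)$ for $F=g/\ell_h^r$ and for $F=gX_k/\ell_h^{r+1}$. Therefore
\[
\frac{\partial G}{\partial h_k}=\Bigl(\frac12-r\Bigr)M_h\Bigl(\frac{gX_k}{\ell_h^{r+1}}\Bigr)
=\Bigl(\frac12-r\Bigr)\frac{X_k}{\ell_h}(z_0)\,G .
\]
Thus $G=\mathrm{const}\cdot\ell_h(z_0)^{1/2-r}$. On the other hand, $G$ is a fixed nonzero multiple of $\varphi_h(z_0)/\ell_h(z_0)^r$. The points $z_0$ are dense in $C$, so the claim follows.

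\emph{Step 4. The turning points.}
Take $h'=h-\varepsilon'c$ with small $\varepsilon'>0$. Then $K_{h'}$ misses the hyperplane $\ell_h=0$. So near a turning point of $h$, the form $\varphi_{h'}$ is meromorphic and $\ell_{h'}\neq0$. By Step 3,
\[
\varphi_h^2=(\ell_h/\ell_{h'})\,\varphi_{h'}^2 .
\]
Hence $\varphi_h=\sqrt{-t}\,u(t)\,dt$ with $u$ meromorphic. Since $\varphi_h$ is bounded, $u$ is holomorphic. This proves (B).
\end{proof}

\begin{rem}
If $\Gamma_j$ is an embedding, then $\Gamma$ and $\varphi$ determine the $j$-th separated relation on $J_j$, up to a change of the variable $q_j$. Indeed, the jump of $\varphi$ gives $P_j\,dq_j^2$, and $S_{kj}=x_kP_j$. If $\Gamma_j$ passes over an arc several times, only the sum of the contributions is prescribed. This is the functional freedom familiar from isochronous potentials and Zoll surfaces.
\end{rem}

\section{Analytic systems}

When the arcs are not folded, the whole system becomes algebraic, although its integrals need not be.

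\begin{theorem}\label{t3}
Let $S$ and $U_j$ be analytic, let all coordinates librate on $T$, and let each $\Gamma_j$ be an immersion on $J_j$. Suppose that the system is maximally superintegrable near $T$.
\begin{enumerate}
\item The $J_j$ are embedded in $C$ as disjoint segments, and $\deg\Gamma=2n$. There are meromorphic quadratic differentials $\sigma_0,\dots,\sigma_n$ on $C$ such that along each $J_j$
\begin{equation}\label{sig}
\sigma_k=m_j^2S_{kj}\,dq_j^2\quad(k\geq1),\qquad \sigma_0=m_j^2U_j\,dq_j^2 .
\end{equation}
In particular, the $H_k$ are rational functions on $(T^*C)^n$.
\item If some component of $C$ has positive genus, the system does not have $2n-1$ independent integrals that are algebraic functions on $(T^*C)^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Lemma~\ref{l2}, $J_j$ is immersed in a real oval of $C$. It meets the zeros of $\ell$ only at its ends. It cannot return to its starting point, since it would arrive from the side $t<0$. So it is embedded. By (i) the segments are disjoint, and by (A) we get $\deg\Gamma=2n$.

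The form $2\pi m_j\sqrt{-P_j}\,dq_j$ is single-valued in a neighbourhood of $J_j$ slit along $J_j$. For one choice of the root it has the same jump as $\varphi$. The difference of the two forms is then meromorphic near $J_j$. By (B), near an end point this difference is $\sqrt{-t}$ times a holomorphic form, so it vanishes identically.

Thus $\sigma=-\varphi^2/4\pi^2$ is meromorphic on all of $C$, and equals $m_j^2P_j\,dq_j^2$ near $J_j$. The differentials $\sigma_k=(X_k/\ell)\,\sigma$, $k=0,\dots,n$, satisfy (\ref{sig}).

2. Let $\Sigma_h$ be the double cover of $C$ given by $y^2=\sum h_k\sigma_k-\sigma_0$. Since $\varphi$ is single-valued off the segments, it is branched exactly over $E_h$. The complexified torus lies in $\Sigma_h^n$, where $y=m_jp_j\,dq_j$ on the $j$-th factor. Let $\mathrm{pr}_j$ be the projection onto that factor.

From $\dot q_j=2(S^{-1})_{j1}p_j$ we get $\sum_jS_{kj}\,dq_j/p_j=0$ on trajectories, for $k\ge2$. This can be written as
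\begin{equation}\label{abel}
\sum_jm_j^{-1}\,\mathrm{pr}_j^*(x_ky)=0,\qquad k=2,\dots,n .
\end{equation}

Suppose that there are $2n-1$ independent algebraic integrals. Then the complex trajectories form an algebraic family of curves. Let $Y$ be a generic member, and let $\gamma$ be a loop on $Y$ that avoids the poles and branch points. Put $\hat\gamma=\sum m_j^{-1}\mathrm{pr}_j(\gamma)$.

The family is topologically trivial near $Y$, so $\gamma$ deforms to loops on trajectories with all nearby values of $h$. By (\ref{abel}), $\oint_{\hat\gamma}x_ky=0$ identically in $h$ for $k\geq 2$. Differentiating in $h$, we obtain
\[
\oint_{\hat\gamma}fy=0\qquad\text{for all }f\in\mathfrak a .
\]

Let $\beta$ be a holomorphic differential on $\Sigma_h$ that is odd under $y\mapsto-y$. Functions with poles only at the branch points can have arbitrary jets at finitely many other points. So there is an odd function $F$ of this kind for which $(\beta-dF)/y$ belongs to $\mathcal O_h$ and vanishes on $D_h$. By (\ref{cond}), $\oint_{\hat\gamma}\beta=0$.

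Hence the holomorphic form $\sum m_j^{-1}\mathrm{pr}_j^*\beta$ has no periods on the smooth compact model of $Y$. So it vanishes on $Y$.

Now let $C'$ be a component of genus $g\ge1$, carrying $n'$ segments. By (A), $n'\ge1$. Its cover is connected and has $2n'$ branch points, so it has $g-1+n'\ge n'$ independent odd holomorphic differentials. Their values at $n'$ generic points form a matrix of rank $n'$. It follows that $\dot q_j=0$ for the $n'$ coordinates belonging to $C'$. This contradicts (\ref{nd}).
\end{proof}

\begin{exam}\textbf{The (l) Drach system.}

For this system \cite{ts07}, after the substitution $q_2\to-q_2$, both separated relations have the form $p^2=P(q)=4h_1q^2+h_2-U(q)$ with one quartic $U$. Suppose that $U$ is not even, and that $P$ has a negative leading coefficient and four distinct positive roots.

Then $\Gamma$ is the rational quartic $(4q^2:1:U(q))$. The differential $\varphi=2\pi\sqrt{-P}\,dq$ satisfies (B) with $m=\pm(1,-1)$. Its only pole lies over $\Lambda$, and there $(X_2/X_0)\varphi$ is regular. Here the genus is zero, and Euler's addition theorem gives an algebraic integral \cite{ts08}.
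\end{exam}

\begin{exam}\textbf{Potentials in $\mathbb R^n$ with a curve of genus $n-1$.}

Fix $e_1<\dots<e_n$ and put $B(s)=\prod(s-e_i)$. The ellipsoidal coordinates $s_j$ of a point $\mathbf r\in\mathbb R^n$ are the roots of $\sum r_i^2/(s-e_i)=1$. Fix a point $\mathbf a$ with all $a_i\neq0$. Near $\mathbf a$ consider
\begin{equation}\label{ex}
H=\sum_{j=1}^n\frac{B(s_j)}{\prod_{k\ne j}(s_j-s_k)}\Bigl(p_j^2+\bigl(v(s_j)-1\bigr)^2\Bigr),\qquad
v(s)=\sqrt{\sum_{i=1}^n\frac{a_i^2}{s-e_i}}\,.
\end{equation}
In Cartesian variables $H=\frac14|\mathbf p|^2+V(\mathbf r)$, where $V$ is analytic near $\mathbf a$ and has a nondegenerate minimum there.

The St\"ackel matrix is $S_{kj}=s_j^{n-k}/B(s_j)$. With $h(s)=\sum h_ks^{n-k}$, the separated relation is
\[
p^2=P(s)=\frac{h(s)}{B(s)}-(v-1)^2 .
\]
Each $\Gamma_j$ is an embedded arc of the curve $(s^{n-1}:\dots:s:1:B(v-1)^2)$. Its normalization $C$ is the Riemann surface of $v$. It has $2n$ branch points over the $s$-line, including $\infty$, so its genus is $n-1$.

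The function $B(v-1)^2$ vanishes on $C$ only at the $n$ points where $v=1$. These are the ellipsoidal coordinates of $\mathbf a$. Remove small discs around them. For small $h$ the form
\[
\psi=(v-1)\sqrt{1-\frac{h(s)}{B(s)(v-1)^2}}\;ds,\qquad \psi^2=-P\,ds^2,
\]
is single-valued on the rest of $C$, and its only pole is at $\infty$.

Expand the square root at $\infty$, where $s=\tau^{-2}$. The first term $(v-1)\,ds$ has no other pole on $C$, so its residue is zero. The second term is $\frac12h_1(1+O(\tau))\,ds/s$, with residue $-h_1$. The remaining terms are regular.

Since $v'<0$ at all $n$ points, the integral of $\psi$ around the $j$-th disc is $2\pi iI_j$. The residue theorem now gives
\[
H=I_1+\dots+I_n .
\]
So all trajectories near the equilibrium have period $2\pi$, and the system has $2n-1$ single-valued analytic integrals near each regular torus there. By Theorem~\ref{t3}, it does not have $2n-1$ independent algebraic integrals. For $n=2$, every algebraic integral is a function of $H_1$ and $H_2$.
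\end{exam}

\section{Conclusion}

For St\"ackel systems, Theorem~\ref{t2} decides when the multi-valued angle variables give a full set of single-valued integrals near a regular Liouville torus. The algebraic curve, which earlier constructions assumed, is forced by superintegrability. The general mechanism is the residue theorem on this curve. In the setting of Theorem~\ref{t3}, a full set of algebraic integrals requires all its components to be rational.

Two questions are not covered. For $n\ge3$, a single additional integral corresponds to a relation that is nonlinear in the periods. For the periodic lattices of \cite{ts07}, the separated relations are not of the form (\ref{st}). In both cases the moment identity (\ref{ideal}) has to be replaced by something else.

\end{document}
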